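\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{eje}{Example}[section]
\newtheorem{rem}{Remark}[section]
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cR{{\mathcal R}}
\def\vs{{\mathsf s}}
\def\vm{{\mathsf m}}
\def\vi{{\mathsf i}}
\def\vo{{\mathsf o}}
\def\vv{{\mathsf v}}

\title[Undecidability for factors of Markov and Gibbs measures]{Undecidability of the lifting problem for Markov and Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B10, 37D35, 03D35}
\keywords{Hidden Markov measures, hidden Gibbs measures, Markovian factor maps, compensation functions, undecidability}

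\begin{document}

\begin{abstract}
A factor map between irreducible shifts of finite type is Markovian if it sends some Markov measure to a Markov measure. We prove that no algorithm decides whether a factor map is Markovian. This answers in the negative a problem that originates in the work of Boyle and Tuncel and is posed in the survey of Boyle and Petersen. The problem is equivalent to the halting problem, already for one-block maps onto the full shift on two symbols. For the maps that we attach to non-halting machines, no Markov measure has even a weak Gibbs image. We also prove that it is undecidable whether a factor map sends some Gibbs measure of a H\"older potential to a Gibbs measure.
\end{abstract}

\maketitle

\section{Introduction}

Markov measures and Gibbs measures are the basic objects of the thermodynamic formalism of Sinai, Ruelle and Bowen \cite{Bo}. Neither class is closed under factor maps. Their images, called hidden Markov and hidden Gibbs measures, describe what is seen when a system is only partially observed, and they appear in information theory, statistical mechanics and dimension theory. The question of when the original property survives goes back at least to Burke and Rosenblatt \cite{BR}. For the Gibbs property, sufficient conditions on the map were found by Chazottes and Ugalde \cite{CU}, Kempton \cite{K}, Yoo \cite{Yoo} and Piraino \cite{Pi}, among others, and obstructions were studied by Hong \cite{Ho}. In a different direction, Feng \cite{Fe} and Yayama \cite{Y} showed that the image is a Gibbs measure in a generalized sense, namely for a sub-additive sequence of functions. Iommi, Lacalle and Yayama \cite{ILY} extended this to countable alphabets. They also single out the underlying question of determining which factor maps preserve the Gibbs property.

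In the Markov case this question has a classical form. Boyle and Tuncel \cite{BT} proved the following dichotomy for a factor map between irreducible shifts of finite type. Either every Markov measure on the image lifts to a Markov measure, or none does. Here Markov measures are fully supported and may have any finite order. In the first case the map is called \emph{Markovian}. Finite-to-one maps are Markovian, and Marcus, Petersen and Williams \cite{MPW} gave a map which is not. Walters \cite{Wa} developed the associated theory of compensation functions. It can be decided whether the image of a given Markov measure is Markov, and whether there is a lift of a given order. What has been missing is a way to recognize the Markovian maps themselves. To give a decision procedure for this is a problem posed in the survey of Boyle and Petersen \cite[Section 3]{BP}.

In this paper we show that no such procedure exists. In Theorem \ref{main} we attach to each Turing machine a one-block factor map from a mixing shift of finite type onto $\{0,1\}^{\Z}$. If the machine halts, the map is Markovian. If it does not, the image of every Markov measure fails to be Markov, and fails even to be weak Gibbs. It follows that the order of a Markov lift has no computable bound, and that the existence of a locally constant compensation function is undecidable (Section \ref{other}). In Section \ref{gibbs} we allow H\"older potentials, and more generally potentials with summable variations, on the domain. Theorem \ref{main2} states that it is undecidable whether a factor map sends some such Gibbs measure to a Gibbs measure. Thus, although the image is always Gibbs for a sub-additive sequence, no effective criterion tells when it can be made Gibbs for a single function.

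Undecidability is familiar for products of \emph{given} matrices and for probabilistic automata \cite{BlT, GO}. The difficulty here is that only a labelled graph is given, while the transition probabilities and their order are free. The proof of Theorem \ref{main} turns this freedom into the resource that runs the computation. Suppose that the observed sequence contains a long run of one symbol. If the hidden path has to follow a single loop during the run, only one number can be passed from one end of the run to the other. If it can choose between two loops, a chain of high order can pass a vector of any dimension, at the cost of an exponentially small factor (Lemma \ref{memory}). This lemma is in the spirit of the realization of spectra by Boyle and Handelman \cite{BH}, but it is elementary. We combine the two kinds of loops so that the Markov property of the image becomes a system of linear equations, whose unique solution lists the configurations of a machine of the type introduced by Post \cite{Po}. A chain of finite order can store this list exactly when the machine halts. The proof of Theorem \ref{main2} is different, and rests on a theorem of Fijalkow, Gimbert, Horn and Oualhadj \cite{FGHO}.

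\section{Background}

\subsection{Markov measures and Gibbs measures}

All alphabets and graphs are finite, graphs are directed and may have multiple edges, and all shifts are two-sided. We write $\cA^*$ for the set of words over $\cA$, $\varepsilon$ for the empty word, and $[w]$ for the cylinder of $w$ starting at coordinate $0$. The bi-infinite paths of a strongly connected graph with a loop form a mixing shift of finite type $X$. If the edges have labels in $\cA$ and every word labels a path, then reading the labels defines a one-block factor map $\pi:X\to\cA^{\Z}$. The image of a measure $\mu$ is denoted by $\pi\mu$.

A \emph{Markov measure} is a fully supported invariant probability measure which is a $k$-step Markov chain for some $k$. On a mixing shift of finite type such a measure is mixing of all orders. If $g$ is a positive function of $L+1$ consecutive edges, $L\ge1$, the Perron--Frobenius theorem gives $\theta>0$ and a positive function $h$ of $L$ consecutive edges such that
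\begin{equation}\label{PF}
p(x_0\mid x_{-L}\dots x_{-1})=\frac{g(x_{-L}\dots x_0)\,h(x_{-L+1}\dots x_0)}{\theta\,h(x_{-L}\dots x_{-1})}
\end{equation}
are the transition probabilities of a Markov measure.

\begin{defi}
A factor map between irreducible shifts of finite type is \emph{Markovian} if it sends some Markov measure to a Markov measure. By \cite{BT} (see also \cite[Theorem 3.2]{BP}), this holds if and only if every Markov measure on the image is the image of a Markov measure.
\end{defi}

We write $A\asymp B$ if $A/B$ is bounded away from $0$ and $\infty$. An invariant measure $\nu$ is \emph{Gibbs} for a continuous function $\phi$ if, for some $P\in\R$,
\[
\nu[y_0\dots y_{n-1}]\asymp \exp\Big(\sum_{i=0}^{n-1}\phi(\sigma^iy)-nP\Big)
\]
uniformly in $y$ and $n$. It is \emph{weak Gibbs} if this holds up to factors $e^{o(n)}$. Our negative results use only the following conditions on a fully supported invariant measure $\nu$ on $\cA^{\Z}$. Let $\Lambda_n$ be the maximum of $\nu[w]/\nu[aw]$ over $a\in\cA$ and $w\in\cA^n$.
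\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $\sup_n\Lambda_n<\infty$.
\item\label{G2} $\log\Lambda_n=o(n)$.
\end{enumerate}
Markov measures, Gibbs measures, and Gibbs measures for almost-additive sequences in the sense of \cite{ILY} satisfy \ref{G1}. Weak Gibbs measures satisfy \ref{G2}. For fixed words $u,u'$, condition \ref{G1} gives $\nu[uw]\asymp\nu[u'w]$, and \ref{G2} gives $\nu[uw]=e^{o(|w|)}\nu[u'w]$.

\subsection{Block graphs and balanced weightings}

We first reduce the lifting problem to a problem about weights on a graph. Let $\cE,\cB,\cR$ be disjoint nonempty alphabets with $0\in\cB$. A \emph{block} is a word in $\cE\cB^*\cR$.

\begin{defi}
Let $\Gamma$ be a strongly connected labelled graph with a distinguished vertex $o$, the root. Suppose that the edges leaving $o$ have labels in $\cE$, the edges entering $o$ have labels in $\cR$, and all other edges have labels in $\cB$. An \emph{initial path} is a nonempty path from $o$ that does not return to $o$ before its end. An \emph{excursion} is an initial path that ends at $o$. We call $\Gamma$ a \emph{block graph} if every block labels an excursion.
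\end{defi}

\begin{defi}
A \emph{weighting of memory $K$} is a positive function $g$ on initial paths whose value depends only on the last $K$ edges (on the whole path, if it is shorter). We call $g(x_1\dots x_i)$ the weight of the edge $x_i$ in the path, and put $G(x_1\dots x_n)=\prod_{i=1}^n g(x_1\dots x_i)$. The weighting is \emph{balanced} if, for every block $w$, the sum of $G(x)$ over the excursions $x$ labelled $w$ equals $1$.
\end{defi}

\begin{prop}\label{reduction}
From a block graph $\Gamma$ one can compute a mixing shift of finite type $X$ and a one-block factor map $\pi:X\to\{0,1\}^{\Z}$ with the following properties.
\begin{enumerate}
\item If $\Gamma$ has a balanced weighting, then $\pi$ sends some Markov measure to the uniform Bernoulli measure.
\item If the image of some Markov measure satisfies \ref{G2}, then $\Gamma$ has a balanced weighting.
\end{enumerate}
\end{prop}

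\begin{proof}
Fix $\omega\in\cR$, take new letters $\alpha,\beta$, and let $\cA=\cE\cup\cB\cup\cR\cup\{\alpha,\beta\}$. Form a graph $\Gamma'$ by adding to $\Gamma$ a vertex $z$ and the following edges:
\begin{enumerate}[label=(\roman*)]
\item at $o$, a loop for each letter of $\cB\cup\cR\cup\{\alpha\}$, and an edge to $z$ labelled $\beta$;
\item at $z$, a loop for each letter other than $\alpha$, and an edge to $o$ labelled $\alpha$;
\item for each edge $\vv\to o$ of $\Gamma$ labelled $\omega$, a copy $\vv\to o$ for each label in $\cE\cup\{\alpha\}$, and a copy $\vv\to z$ labelled $\beta$.
\end{enumerate}
All edges labelled $\alpha$ end at $o$, and all edges labelled $\beta$ end at $z$. When read from $o$, a word ending in $\alpha$ splits uniquely into pieces of two kinds. Some are single letters, read by the edges in (i) and (ii). The others are words $eur$ with $e\in\cE$, $u\in\cB^*$, $r\notin\cB$, read by excursions whose last edge is replaced by a copy if $r\notin\cR$. In particular every word labels a path.

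Write $\cA=\{a_0,\dots,a_n\}$ with $a_0=0$. Define a prefix code by $\kappa(a_i)=1^i0$ for $i<n$ and $\kappa(a_n)=1^n$. Replace each edge of $\Gamma'$ labelled $a$ by a path labelled $\kappa(a)$. Let $X$ and $\pi$ be given by the resulting graph. Every binary word ending in $0$ is a concatenation of codewords, so $\pi$ is onto. Note also that every edge labelled $0$ ends at a vertex of $\Gamma'$. Let $\rho$ and $\rho'$ be the loops labelled $0$ at $o$ and at $z$.

(1) Extend a balanced weighting to $\Gamma'$ by giving weight $1$ to the edges in (i) and (ii), and by giving each copy in (iii) the weight of its original. By the splitting above, the paths from $o$ labelled by any word that ends in $\alpha$ have total weight $1$. Put the weight of each edge of $\Gamma'$ on the first edge of the path that replaces it, and weight $1$ on the others. This defines a function of $L+1$ consecutive edges of $X$, for some $L$. Let $\mu$ be the Markov measure \eqref{PF} of this function and let $\nu=\pi\mu$.

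Let $R=0\kappa(\alpha)0^L$. Every path labelled $R$ ends with $\rho^L$. For every binary word $w$, the word $wR$ encodes a word ending in $\alpha0^L$. Hence the factors $h$ in \eqref{PF} cancel, and
\[
\nu[RwR]=\nu[R]\,\theta^{-|wR|}.
\]
Summing over the words $w$ of length $m$ and using mixing, we get $2^m\theta^{-m-|R|}\to\nu[R]>0$. So $\theta=2$ and $\nu[R]=2^{-|R|}$, and $\nu$ agrees with the uniform Bernoulli measure on all cylinders $[RwR]$. The two measures then agree on the sets $[R]\cap\sigma^{-m}[w]\cap\sigma^{-2m}[R]$ for large $m$. Letting $m\to\infty$ shows that they agree on $[w]$.

(2) Let $\mu$ be a Markov measure of order $K$ such that $\nu=\pi\mu$ satisfies \ref{G2}. We regard paths of $\Gamma'$ as paths in $X$. For a block $w$, let $Z(w)$ be the sum, over the excursions $x$ labelled $w$, of the conditional probability of $x\rho^K$ given that the preceding edges are $\rho^K$. Let $Z'(w)$ be the conditional probability of the path at $z$ labelled $w0^K$, given that the preceding edges are $(\rho')^K$. By the Markov property,
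\[
\nu\big[0\kappa(\alpha0^K(w0^K)^m)\big]=c\,Z(w)^m,\qquad
\nu\big[0\kappa(\beta0^K(w0^K)^m)\big]=c'\,Z'(w)^m,
\]
where $c,c'>0$ do not depend on $m$. So \ref{G2} gives $Z(w)=Z'(w)$.

Define $g(x_1\dots x_i)$ as the conditional probability of $x_i$ given $\rho^Kx_1\dots x_{i-1}$, divided by the corresponding probability for the path at $z$ with the same labels. If $x_i$ ends at $o$, multiply by the corresponding quotient for $K$ further loops labelled $0$. This is a weighting of memory $K+1$. The excursions labelled $w$ have total weight $Z(w)/Z'(w)=1$.
\end{proof}

\subsection{Queue machines}

A \emph{queue machine} $M$ has a finite set of states $Q$, an alphabet $\cC$, a halting state $q_h$, and an initial configuration $(q_0,C_0)\in Q\times\cC^*$. For each $q\neq q_h$ and $a\in\cC$ it has exactly one \emph{rule} $(q,a)\to(q',v)$, with $q'\in Q$ and $v\in\cC^*$. This rule sends the configuration $(q,aw)$ to $(q',wv)$. The \emph{computation} is the sequence $(q_t,C_t)$ of configurations obtained from $(q_0,C_0)$. The machine halts if the state $q_h$ is reached. We use machines with two further properties.
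\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} Every rule $(q,a)\to(q',v)$ has $q'\neq q$ and $|v|\ge2$. Moreover $q_0\ne q_h$ and $|C_0|\ge3$.
\item\label{Q2} If $M$ does not halt, there is a rule $r$ such that the set of lengths $|C_t|$, over the times $t$ at which $r$ is used, is infinite and has unbounded gaps.
\end{enumerate}
Under \ref{Q1} the length of the queue increases at every step.

\begin{lema}\label{queue}
From a Turing machine one can compute a queue machine satisfying \ref{Q1} and \ref{Q2} that halts if and only if the Turing machine halts on the empty tape.
\end{lema}

\begin{proof} See Section \ref{lemmas}. \end{proof}

\section{Examples}

\subsection{One loop and two loops}

The two examples below show the mechanism in its simplest form. They are not needed in the proofs.

\begin{eje}\textbf{A block graph with no balanced weighting.}\label{ex1}
Let $\cE=\{e,e'\}$, $\cB=\{0\}$ and $\cR=\{r,r'\}$. Besides the root take two vertices $\mathsf a$ and $\mathsf b$, each with one loop labelled $0$. The letter $e$ leads from $o$ to $\mathsf a$, and $e'$ leads to both vertices. The letter $r$ leads from $\mathsf a$ to $o$, and $r'$ leads from both vertices to $o$. For large $N$, the weight of an excursion through $\mathsf a$ with $N$ loops is a function of its first letter times a function of its last letter. In a balanced weighting it equals $1$ for the blocks $e0^Nr$, $e0^Nr'$ and $e'0^Nr$. Hence it also equals $1$ for $e'0^Nr'$, and no weight is left for the excursion through $\mathsf b$.
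\end{eje}

\begin{eje}\textbf{A second loop removes the obstruction.}
In Example \ref{ex1} add a second loop labelled $0$ at $\mathsf a$, and give the two loops the signs $\pm1$. Along a path at $\mathsf a$, let $\psi$ be $0$ after $e$, $1$ after $e'$, and the sign of the last loop afterwards. Give the loop of sign $\pm1$ the weight $(1\pm\psi/4)/2$, and the edge labelled $r'$ from $\mathsf a$ the weight $1-\psi/2$. Give the edge $o\to\mathsf b$ the weight $1/2$, the loop at $\mathsf b$ the weight $1/4$, and all other edges the weight $1$. Each loop at $\mathsf a$ multiplies the mean of $\psi$ by $1/4$. So the block $e'0^Nr'$ has total weight $(1-\frac124^{-N})+\frac124^{-N}=1$, and the weighting is balanced.
\end{eje}

\subsection{The block graph of a queue machine}\label{construction}

Let $M$ be a queue machine satisfying \ref{Q1}. Let $J$ be the set consisting of the rules of $M$, the pairs $[q,q']$ of distinct states, and the pair $[q_h,q_h]$. For $j\in J$ we define $I_j\subset Q\times\cC^*$ and $O_j\subset\cC^*\times Q$ by
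\begin{align*}
I_j&=\{(q,a),(q',\varepsilon)\}, & O_j&=\{(\varepsilon,q),(v,q')\} &&\text{if $j$ is the rule }(q,a)\to(q',v),\\
I_j&=\{(q,\varepsilon)\}, & O_j&=\{(\varepsilon,q')\} &&\text{if } j=[q,q'].
\end{align*}
A \emph{decomposition} of $(q,C,q')\in Q\times\cC^*\times Q$ is a tuple $(j,u,w,v)$ with
\[
C=uwv,\qquad |w|\ge2,\qquad (q,u)\in I_j,\qquad (v,q')\in O_j .
\]

\begin{rem}\label{dec}
Every rule changes the state. So for $|C|\geq3$ the decompositions of $(q,C,q)$ are the following.
\begin{enumerate}
\item There is one for the configuration $(q,C)$ itself. If $q\neq q_h$ and $C=aw$, it is $(j,a,w,\varepsilon)$, where $j$ is the rule for $(q,a)$. If $q=q_h$, it is $([q_h,q_h],\varepsilon,C,\varepsilon)$.
\item There is one for each configuration $(p,a'w')$ with $|w'|\geq2$ that is sent to $(q,C)$. It is $(j,\varepsilon,w',v)$, where $j$ is the rule $(p,a')\to(q,v)$.
\end{enumerate}
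\end{rem}

We now build a graph $H$ with labels in $\cB=\{0\}\cup\cC$, where $0\notin\cC$.
\begin{enumerate}[label=(H\arabic*)]
\item For each $j\in J$ take vertices $\vi_j,\vm_j,\vo_j$. For each $b\in\cC$ add edges $\vi_j\to\vm_j$, $\vm_j\to\vm_j$ and $\vm_j\to\vo_j$ labelled $b$.
\item For each $(q,u)\in I_j$ attach a new path labelled $u$ that ends at $\vi_j$, and call its first vertex \emph{$q$-initial}. For each $(v,q')\in O_j$ attach a new path labelled $v$ that starts at $\vo_j$, and call its last vertex \emph{$q'$-final}. For empty words these vertices are $\vi_j$ and $\vo_j$ themselves.
\item\label{H3} Add a vertex $\vs$, the sink. The vertices other than $\vs$ and the $\vm_j$ are called \emph{side vertices}. Every vertex gets one loop labelled $0$ and, for each $b\in\cC$, an edge to $\vs$ labelled $b$. Every side vertex also gets an edge to $\vs$ labelled $0$. The edges added here, other than the loops labelled $0$, are called \emph{leaks}.
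\end{enumerate}
Take two disjoint copies $H^1$ and $H^2$ of $H$, whose vertices we distinguish by superscripts. We modify $H^1$ in two ways. First, we add a \emph{second} loop labelled $0$ at each $\vm_j^1$. Second, we add a new path labelled $C_0$, called the \emph{seed}. Its first vertex is $q_0$-initial and its last vertex is $q_0$-final. All its vertices are side vertices, with loops and leaks as in \ref{H3}.

The graph $\Gamma_M$ consists of $H^1$, $H^2$, a root $o$, and the following edges.
\begin{enumerate}[label=(H\arabic*),start=4]
\item The alphabet $\cE$ consists of the states $q\in Q$ and of a letter $t_{\vv}$ for each $\vv\in\{\vs\}\cup\{\vm_j:j\in J\}$. Edges labelled $q$ lead from $o$ to the sink and to every $q$-initial vertex, in both copies. Edges labelled $t_\vv$ lead from $o$ to $\vv^1$ and to $\vv^2$.
\item The alphabet $\cR$ consists of a letter $\omega$ and of a letter $\bar q$ for each $q\in Q$. Edges labelled $\omega$ lead to $o$ from every vertex of $H^1$. Edges labelled $\bar q$ lead to $o$ from the $q$-final vertices of $H^1$, and from the vertices of $H^2$ that are \emph{not} $q$-final.
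\end{enumerate}
This graph is strongly connected. Every block ending in $\omega$ labels an excursion in $H^1$. Every other block labels an excursion in $H^2$ that goes to the sink as early as possible. Thus $\Gamma_M$ is a block graph.

A word $U\in\cB^*$ can be written as $0^{N_0}b_10^{N_1}\cdots b_m0^{N_m}$ with $b_i\in\cC$ and $N_i\geq 0$. We call $0^{N_i}$ its \emph{$i$-th run}, and $C=b_1\dots b_m$ its \emph{skeleton}. A path labelled $U$ from a $q$-initial vertex to a $q'$-final vertex uses no leak, so it stays at one vertex during each run. Unless it follows the seed, its sequence of vertices corresponds to a decomposition $(j,u,w,v)$ of $(q,C,q')$. The runs between the letters of $w$ are spent at $\vm_j$, and we call them \emph{inner}. The remaining runs are spent at side vertices, and we call them \emph{outer}.

\section{Markovian factor maps}

The main result of the paper is the following.

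\begin{teo}\label{main}
There is an algorithm that associates to each Turing machine a mixing shift of finite type $X$ and a one-block factor map $\pi:X\to\{0,1\}^{\Z}$ with the following properties.
\begin{enumerate}
\item If the machine halts on the empty tape, then $\pi$ is Markovian.
\item Otherwise, no Markov measure on $X$ has an image satisfying \ref{G2}. In particular, no such image is Markov, Gibbs or weak Gibbs.
\end{enumerate}
Consequently, it is undecidable whether a factor map is Markovian.
\end{teo}

By Lemma \ref{queue} and Proposition \ref{reduction}, it suffices to show that, for a queue machine $M$ satisfying \ref{Q1} and \ref{Q2}, the graph $\Gamma_M$ has a balanced weighting if and only if $M$ halts. The two implications are Propositions \ref{necessary} and \ref{sufficient}.

\subsection{A balanced weighting forces the machine to halt}

\begin{prop}\label{necessary}
If $M$ satisfies \ref{Q1} and \ref{Q2} and $\Gamma_M$ has a balanced weighting, then $M$ halts.
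\end{prop}

\begin{proof}
Let $g$ be a balanced weighting of memory $K$. Every vertex $\vv\neq o$ other than the $\vm_j^1$ has exactly one loop labelled $0$. Let $\lambda(\vv)>0$ be the value of $g$ on paths ending with $K$ copies of this loop. If a path contains at least $K$ consecutive copies of the loop, inserting one more multiplies $G$ by $\lambda(\vv)$.

\smallskip\noindent\emph{Step 1. We have $\lambda(\vs^1)=\lambda(\vs^2)=\lambda(\vm_j^2)=1$, and $\lambda(\vv)<1$ for every side vertex $\vv$ of $H^1$.}

For $\vv\in\{\vs\}\cup\{\vm_j\}$, the block $t_\vv0^N\bar q$ labels exactly one excursion, which stays at $\vv^2$. The block $t_\vs0^N\omega$ also labels exactly one excursion, which stays at $\vs^1$. These excursions have weight $1$ for all $N$, which proves the equalities.

Now let $\vv$ be a side vertex of $H^1$, and fix an initial path to $\vv$, with label $W$. For each $i<N$, the block $W0^N\omega$ labels the excursion that follows this path, makes $i$ loops at $\vv$, and then leaks to $\vs^1$. For $K\le i<N-K$ its weight is $c\lambda(\vv)^i$, where $c>0$ depends on neither $i$ nor $N$. The sum of these weights is at most $1$ for every $N$. Hence $\lambda(\vv)<1$.

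\smallskip\noindent\emph{Step 2. A system of linear equations.}

For a function $F$ of finitely many run lengths, let $\Delta F$ be the number obtained by taking in each variable the value at $K+1$ minus the value at $K$. Thus $\Delta F=0$ if $F$ does not depend on one of its variables in this range. Also, $\Delta$ is multiplicative on products of functions of disjoint sets of variables.

Let $j\in J$ and $w=b_1\dots b_n\in\cC^*$ with $n\geq2$. Consider the paths $y$ from $\vi_j^1$ to $\vo_j^1$ labelled $b_10^{N_1}b_2\cdots0^{N_{n-1}}b_n$. Place $K$ loops at $\vi_j^1$ before $y$ and $K$ loops at $\vo_j^1$ after it. Let $G_j(y)$ be the product of the weights of the edges of $y$ and of the $K$ loops after it. Define
\[
\xi_j(w)=\Delta\sum_yG_j(y),
\]
where $\Delta$ acts on $N_1,\dots,N_{n-1}$.

Fix $q\neq q_h$ and $C=b_1\dots b_m$ with $m\geq3$. The total weight of the block $q\,0^{N_0}b_10^{N_1}\cdots b_m0^{N_m}\bar q$ is $1$, so applying $\Delta$ in $N_0,\dots,N_m$ gives $0$. We compute the contribution of each type of excursion.

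Consider an excursion in $H^2$. If its first edge leads to $\vs^2$ or to some $\vi_j^2$, it spends all of the run $0^{N_1}$ at $\vs^2$ or at some $\vm_j^2$. Otherwise the same is true of the run $0^{N_2}$, since the words $u$ in the sets $I_j$ have length at most $1$. By Step 1, lengthening that run is a weight-preserving bijection between excursions with a given first edge. So the excursions in $H^2$ contribute $0$.

Consider next the excursions in $H^1$ that correspond to a decomposition $(j,u,w,v)$ of $(q,C,q)$. All runs have length at least $K$, and the two runs adjacent to $w$ are spent at $\vi_j^1$ and $\vo_j^1$. Hence the weight of such an excursion is
\[
c\,G_j(y)\prod_{i\text{ outer}}\lambda(\vv_i)^{N_i}.
\]
Here $y$ is its part from $\vi_j^1$ to $\vo_j^1$, the $\vv_i$ are side vertices, and $c>0$ depends only on the decomposition. Since $0<\lambda(\vv_i)<1$, these excursions contribute a nonzero multiple of $\xi_j(w)$. For the same reason the seed contributes a nonzero number if $(q,C)=(q_0,C_0)$. It contributes nothing otherwise.

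For a configuration $(p,aw)$ with $p\neq q_h$ and $|w|\geq2$, put $\xi(p,aw)=\xi_j(w)$, where $j$ is the rule for $(p,a)$. By Remark \ref{dec} we have proved that
\begin{equation}\label{system}
c\,\xi(q,C)+\sum_{(p,C')}c_{p,C'}\,\xi(p,C')+c'\,\mathbf 1_{\{(q,C)=(q_0,C_0)\}}=0 .
\end{equation}
The sum is over the configurations $(p,C')$ with $|C'|\geq3$ that are sent to $(q,C)$. The coefficients depend on $(q,C)$, and all of them are nonzero.

\smallskip\noindent\emph{Step 3. We have $\xi(q,C)\neq0$ if and only if $(q,C)$ occurs in the computation.}

We use induction on $|C|$. By \ref{Q1}, the configurations in the sum in \eqref{system} are shorter than $(q,C)$. So by induction the nonzero terms of the sum come exactly from the configurations that occur in the computation. If $(q,C)$ does not occur, there is no such term and the indicator vanishes, so $\xi(q,C)=0$. If $(q,C)$ occurs, it does so at a single time $t$, since lengths increase. For $t=0$ only the indicator is nonzero. For $t>0$ only the term of $(q_{t-1},C_{t-1})$ is nonzero. In both cases $\xi(q,C)\ne0$.

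\smallskip\noindent\emph{Step 4. Conclusion.}

Fix a rule $r$. After an inner run, the weights of later edges depend on the past only through the last $K$ loops at $\vm_r^1$, for which there are $2^K$ possibilities. For $b\in\cC$, let $B_b^{(N)}(\zeta,\zeta')$ be the total weight of the paths at $\vm_r^1$ labelled $b0^N$ that come after the $K$ loops $\zeta$ and end with the $K$ loops $\zeta'$. Put $B_b=B_b^{(K+1)}-B_b^{(K)}$. Treating the first and last letters in the same way, we obtain row vectors $L_b$ and column vectors $R_b$ such that
\[
\xi_r(b_1\dots b_n)=L_{b_1}B_{b_2}\cdots B_{b_{n-1}}R_{b_n}.
\]
Therefore
\[
s_n:=\sum_{w\in\cC^n}\xi_r(w)^2=\Big(\sum_bL_b\otimes L_b\Big)\Big(\sum_bB_b\otimes B_b\Big)^{n-2}\Big(\sum_bR_b\otimes R_b\Big).
\]
By the Cayley--Hamilton theorem, if $4^K$ consecutive terms $s_n$ vanish, then all later terms vanish. So the set $\{n:s_n\neq0\}$ is finite or has bounded gaps. By Step 3, it is the set of numbers $|C_t|-1$ over the times $t$ at which $r$ is used. This holds for every rule $r$, so $M$ halts by \ref{Q2}.
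\end{proof}

\subsection{A halting machine has a balanced weighting}

The first lemma solves the linear equations. The second shows that two loops can carry a vector of any dimension along a run, with a rate of decay that does not depend on the dimension. Both are proved in Section \ref{lemmas}.

\begin{lema}\label{solution}
If $M$ satisfies \ref{Q1} and halts, there are finitely supported functions $f_j:\cC^*\to\R$, $j\in J$, such that for all $(q,C,q')$
\begin{equation}\label{equations}
\sum_{(j,u,w,v)}f_j(w)+\mathbf 1_{\{q=q'=q_0,\ C=C_0\}}=0,
\end{equation}
where the sum is over the decompositions of $(q,C,q')$.
\end{lema}

\begin{lema}\label{memory}
For every $D\ge1$ there exist $k\geq1$, strictly positive transition probabilities of a $k$-step Markov chain $(\zeta_n)$ on two symbols $\{-,+\}$, and a function $h:\{-,+\}^k\to\R^D$ with the following properties.
\begin{enumerate}
\item $\mathbb E\big[h(\zeta_2\dots\zeta_{k+1})\mid\zeta_1\dots\zeta_k\big]=\frac14h(\zeta_1\dots\zeta_k)$.
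\item There is $\varrho>0$ such that every $\psi\in\R^D$ with $\|\psi\|_\infty\le\varrho$ is the mean of $h$ under some strictly positive probability vector $\Theta_\psi$ on $\{-,+\}^k$.
\end{enumerate}
\end{lema}

\begin{prop}\label{sufficient}
If $M$ satisfies \ref{Q1} and halts, then $\Gamma_M$ has a balanced weighting.
\end{prop}

\begin{proof}
Take the functions $f_j$ from Lemma \ref{solution}, and let $\ell\geq1$ bound the lengths of the words in their supports. Let $\R^D$ have a basis $e_u$ indexed by the words $u\in\cC^*$ with $1\le|u|\le\ell$, and put $e_u=0$ for $|u|>\ell$. Apply Lemma \ref{memory} with this $D$. Choose $B\ge1$ with $\|h\|_\infty\le B$, and $\tau\in(0,1)$ with $\tau B\leq\varrho$. For $b\in\cC$ define a linear map $S_b$ by $S_be_u=\tau e_{ub}$. Every product of $\ell$ such maps is zero.

\smallskip\noindent\emph{Step 1. The loops labelled $0$ at $\vm_j^1$.}

We identify these two loops with the symbols $-$ and $+$. Along a path at $\vm_j^1$ we define a vector $\psi\in\R^D$, together with the weights of the two loops.
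\begin{itemize}
\item On arrival from $\vi_j^1$ by the letter $b$, put $\psi=\tau e_b$. On arrival from the root, put $\psi=0$.
\item A loop labelled $b\in\cC$ replaces $\psi$ by $S_b\psi$.
\item Suppose that a run begins with $\psi=\psi_0$. The weights of its first $k$ loops are the successive conditional probabilities of $\Theta_{4^{-k}\psi_0}$. The weights of its later loops are the transition probabilities of Lemma \ref{memory}. After $N$ loops of the run, put $\psi=4^{-N}\psi_0$ if $N<k$. If $N\ge k$, let $\psi$ be the value of $h$ on the last $k$ loops.
\end{itemize}
By induction, $\|\psi\|_\infty\le B$ at all times, and $\|\psi_0\|_\infty\le\tau B\le\varrho$ at the beginning of each run. So the definition makes sense. The weights of the two loops are positive and always add up to $1$. By Lemma \ref{memory},
\begin{equation}\label{mean}
\text{the mean of $\psi$ after $N$ loops of a run is } 4^{-N}\psi_0\qquad\text{for every } N\geq0.
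\end{equation}

These weights have finite memory. Indeed, go back to the most recent time at which the path either arrived at $\vm_j^1$ or had just made $k$ consecutive loops labelled $0$. At that time $\psi$ is determined by the last $k$ edges. Since then, $\psi$ has only been multiplied by scalars and by maps $S_b$, and fewer than $k$ loops labelled $0$ have occurred between consecutive maps $S_b$. After $\ell$ of these maps $\psi$ is zero. So $\psi$ is always determined by the last $(\ell+2)(k+1)$ edges. The weight of a loop depends only on the last $k$ edges and, during the first $k$ loops of a run, on $\psi_0$.

\smallskip\noindent\emph{Step 2. The other edges.}

Let $\eta=1/(4+n_M)$, where $n_M$ is the number of vertices of $\Gamma_M$. Choose $\delta\in(0,1)$ so small that
\[
\delta B\sum_u\tau^{-|u|}|f_j(ub)|<1\qquad\text{for all } j\in J,\ b\in\cC .
\]
\begin{itemize}
\item At a side vertex, the loop labelled $0$ has weight $1/4$ and the leak labelled $0$ has weight $3/4$. The loops labelled $0$ at $\vs^1$, $\vs^2$ and $\vm_j^2$ have weight $1$. So do the edges labelled $t_\vv$ and the edges entering the root.
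\item The edge $\vm_j^1\to\vo_j^1$ labelled $b$ has weight
\[
\eta\Big(1+\delta\sum_u\tau^{-|u|}f_j(ub)\,\psi_u\Big)\in(0,2\eta),
\]
where $\psi_u$ is the coefficient of $e_u$ in the current value of $\psi$.
\item The edge from the root to the seed has weight $\delta\eta$. All other edges from the root to initial vertices have weight $\eta$. So do all remaining edges with labels in $\cC$ that are not leaks.
\item A leak with label in $\cC$ has weight $1$ minus the sum of the weights of the other edges with the same source and label. In each copy, the edge labelled $q$ from the root to the sink has weight $1$ minus the sum of the weights of the other edges labelled $q$ into that copy.
\end{itemize}
By the choice of $\eta$ all weights are positive, and we have defined a weighting of finite memory.

\smallskip\noindent\emph{Step 3. The weighting is balanced.}

Let $e\in\cE$ and $U\in\cB^*$. By construction, in each of the two copies the initial paths labelled $eU$ have total weight $1$. So the block $eU\omega$ has total weight $1$. The block $eU\bar q'$ has total weight $F^1+(1-F^2)$, where $F^i$ is the total weight of the initial paths labelled $eU$ that end at a $q'$-final vertex of $H^i$. It remains to show that $F^1=F^2$.

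If $e=t_\vs$, both numbers are zero. If $e=t_{\vm_j}$, then $\psi$ starts at $0$, so by \eqref{mean} its mean remains $0$. The edges $\vm_j^1\to\vo_j^1$ then have mean weight $\eta$, and $F^1=F^2$.

Let $e=q\in Q$. Let $C$ be the skeleton of $U$ and $N$ the number of zeros in $U$. Fix a decomposition $(j,u,w,v)$ of $(q,C,q')$, and let $N'$ be the total length of its inner runs. In $H^2$ the corresponding path has weight $\eta^{|C|+1}4^{-(N-N')}$. In $H^1$, write $w=w'b$. By \eqref{mean}, the mean of $\psi$ just before the letter $b$ is $4^{-N'}\tau^{|w'|}e_{w'}$. So the corresponding paths in $H^1$ have total weight
\[
\eta^{|C|+1}4^{-(N-N')}\big(1+\delta4^{-N'}f_j(w)\big).
\]
The seed adds $\delta\eta^{|C|+1}4^{-N}$ to $F^1$ if $q=q'=q_0$ and $C=C_0$. Therefore $F^1-F^2$ equals $\delta\eta^{|C|+1}4^{-N}$ times the left side of \eqref{equations}, which is zero.
\end{proof}

\subsection{Proofs of Lemmas \ref{queue}, \ref{solution} and \ref{memory}}\label{lemmas}

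\begin{proof}[Proof of Lemma \ref{queue}]
It is classical that a Turing machine can be simulated by a queue machine whose queue holds the used part of the tape in cyclic order, together with an end marker, and is never empty (see \cite{Po, Mi}). Start with such a machine, with $q_0\neq q_h$. Add a new letter $\square$. Append $\square\square$ to $C_0$ and to the word $v$ of each rule, and add the rules $(q,\square)\to(q,\square\square)$. Finally, replace $Q\setminus\{q_h\}$ by two copies, and let every rule that does not lead to $q_h$ switch between them. Then \ref{Q1} holds. Erasing the letters $\square$ recovers the original computation, so halting is unchanged.

Suppose that the machine does not halt. The queue always contains a letter other than $\square$, and every letter eventually reaches the front. So some rule $r$ that reads a letter other than $\square$ is used infinitely often. When a string $\square^n$ reaches the front, the next $n$ steps read $\square$ and append $\square^{2n}$. Hence there are arbitrarily long intervals of time in which $r$ is not used. The length increases at each step, so \ref{Q2} follows.
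\end{proof}

\begin{proof}[Proof of Lemma \ref{solution}]
Let $T$ be the halting time. For $t<T$ write $C_t=a_tw_t$, and let $r_t$ be the rule used at time $t$. The words $w_t$ have distinct lengths, all at least $2$. Put
\[
f_{r_t}(w_t)=(-1)^{t+1}\quad(0\leq t<T),\qquad f_{[q_h,q_h]}(C_T)=(-1)^{T+1}.
\]
Let all other values of $f_{[q_h,q_h]}$, and of $f_r$ for rules $r$, be zero. For $q=q'$, equation \eqref{equations} has nonzero terms only if $(q,C)=(q_t,C_t)$ for some $t$. By Remark \ref{dec} there are then exactly two. One equals $(-1)^{t+1}$. The other equals $(-1)^t$, and comes from the previous configuration if $t>0$ and from the indicator if $t=0$.

For $q\neq q'$ and $|C|<2$ the equation has no terms. For $q\neq q'$ and $|C|\geq2$ it contains the term $f_{[q,q']}(C)$, which appears in no other equation, and all its other terms come from rules. Define $f_{[q,q']}(C)$ as minus the sum of those other terms. This function has finite support.
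\end{proof}

\begin{proof}[Proof of Lemma \ref{memory}]
For $1\le j\le D$ define $\chi_j$ on the positive integers by $\chi_j(2j)=2$, $\chi_j(2j+1)=-1$, and $\chi_j=0$ elsewhere. For $i\geq1$ define a probability vector $p_i$ on the positive integers as follows. If $i\in\{2j,2j+1\}$ with $1\leq j\le D$, let
\[
p_i(n)=2^{-n}+\frac{\chi_j(i)}{6\cdot16^j}\big(\mathbf 1_{\{n=2j\}}-\mathbf 1_{\{n=2j+1\}}\big).
\]
For all other $i$ let $p_i(n)=2^{-n}$. All entries are positive, since $1/(3\cdot16^j)<2^{-2j-1}$. We have $\sum_n2^n\chi_j(n)=0$ and $4^{2j}\chi_j(2j)-4^{2j+1}\chi_j(2j+1)=6\cdot16^j$. Hence
\begin{equation}\label{eigen}
\sum_{n\geq1}p_i(n)4^n\chi_j(n)=\chi_j(i)\qquad\text{for all } i\geq 1 \text{ and } 1\leq j\leq D.
\end{equation}

Consider the process in which a gap of length $i$ between consecutive symbols $+$ is followed by a gap with law $p_i$. Its state is $(i,t)$, where $i$ is the last completed gap and $t\ge0$ is the number of symbols $-$ since the last $+$. Put $T_i(t)=\sum_{n>t}p_i(n)$. With probability $p_i(t+1)/T_i(t)\in(0,1)$ the next symbol is $+$, and the new state is $(t+1,0)$. Otherwise the new state is $(i,t+1)$. Define
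\[
h_j(i,t)=\frac1{T_i(t)}\sum_{n>t}p_i(n)4^{n-t}\chi_j(n).
\]
By \eqref{eigen}, $h_j(i,0)=\chi_j(i)$. So the expected next value of $h_j$ is
\[
\frac{p_i(t+1)}{T_i(t)}\chi_j(t+1)+\frac{T_i(t+1)}{T_i(t)}h_j(i,t+1)=\frac14h_j(i,t).
\]
For $t\ge2D+1$ the transition probabilities equal $1/2$ and $h=(h_1,\dots,h_D)$ vanishes. For $t\le2D$ both depend on $i$ only through $\min(i,2D+2)$. So both are functions of the last $k=4D+2$ symbols, and (1) holds.

The values of $h$ include the vectors $h(2j,0)$ and $h(2j+1,0)$, which are $2$ and $-1$ times the $j$-th coordinate vector. So $0$ is interior to the convex hull of the finitely many values of $h$. Every interior point of the convex hull of a finite family is a strictly positive convex combination of the whole family. This gives (2).
\end{proof}

\section{Application to hidden Gibbs measures}\label{gibbs}

Theorem \ref{main} already shows that one cannot decide whether some Markov measure has a Gibbs image. Its proof uses the finite memory of the measure on $X$, and does not apply to H\"older potentials. In this section we treat these by a second construction. Recall that $\phi$ has \emph{summable variations} if $\sum_{n\geq0}\operatorname{var}_n\phi<\infty$, where $\operatorname{var}_n\phi$ is the supremum of $|\phi(x)-\phi(x')|$ over the points that agree on $[-n,n]$.

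A \emph{numberless automaton} consists of a finite set $S$, a state $s_0\in S$, a subset $F\subset S$, an alphabet $\cC$, and a set of transitions $(s,b,s')\in S\times\cC\times S$, with at least one transition for each pair $(s,b)$. An \emph{instance} is a family of stochastic matrices $(P_b)_{b\in\cC}$ such that $P_b(s,s')>0$ exactly when $(s,b,s')$ is a transition. Its \emph{value} is the supremum, over all words, of the probability of going from $s_0$ to $F$.

\begin{teo}[\cite{FGHO}]\label{fgho}
No algorithm separates the numberless automata all of whose instances have value $1$ from those none of whose instances has value $1$.
\end{teo}

\begin{teo}\label{main2}
No algorithm separates the following two classes of one-block factor maps from mixing shifts of finite type onto full shifts.
\begin{enumerate}
\item The maps that send some Markov measure to a Gibbs measure of a continuous potential.
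\item The maps for which no Gibbs measure of a potential with summable variations has an image satisfying \ref{G1}.
\end{enumerate}
In particular, it is undecidable whether a factor map sends some Gibbs measure of a H\"older potential to a Gibbs measure. This remains true if the image is allowed to be Gibbs for an almost-additive sequence.
\end{teo}

\begin{proof}
Take a numberless automaton. The subset construction decides whether there is a word all of whose paths from $s_0$ end in $F$, and in that case all instances have value $1$. So we may assume that every word labels a path from $s_0$ to $S\setminus F$. We will construct a map that belongs to class (1) if some instance has value less than $1$, and to class (2) otherwise. Theorem \ref{fgho} then gives the result.

Take new letters $0,\alpha,\beta,\gamma$ and $t_s$, $s\in S$. The graph has vertex set $S\cup\{y,z\}$. Its edges are the transitions of the automaton, together with the following:
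\begin{itemize}
\item a loop labelled $0$ at every vertex, a loop at $y$ and at $z$ for each $b\in\cC$, and a loop at $z$ for each $t_s$;
\item from every vertex of $S$ and for every $s\in S$, edges labelled $t_s$ to $s$ and to $y$;
\item from every vertex of $S\cup\{z\}$, an edge labelled $\alpha$ to $s_0$ and an edge labelled $\beta$ to $z$;
\item from every vertex of $(S\setminus F)\cup\{y,z\}$, an edge labelled $\gamma$ to $s_0$.
\end{itemize}
The graph is strongly connected. Call $\alpha,\beta,\gamma$ \emph{reset letters}, since each of them determines the vertex at which its edges end. A \emph{segment} is a word $eWe'$ in which $e$ and $e'$ are reset letters and $W$ contains none. By our assumption, and because of the vertex $y$, the word $We'$ labels a path from the vertex determined by $e$. So the labelling defines a factor map $\pi$ onto a full shift.

\smallskip\noindent\emph{Step 1. Suppose that some instance has value $1-c<1$.}

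Give the transitions their probabilities as weights, and give all other edges weight $1$. For a segment $eWe'$, let $T(eWe')$ be the total weight of the paths labelled $We'$ from the vertex determined by $e$. If $e=\beta$ or $e'\neq\gamma$, then $T=1$. In the remaining cases, $T\in[c,1]$ if $W$ contains no letter $t_s$, and $T\in[1,2]$ if it does.

Let $\mu$ be the Markov measure \eqref{PF} of these weights. Then $\pi\mu[V]$ is comparable to $\theta^{-|V|}$ times the total weight of all paths labelled $V$. The parts of $V$ up to its first reset letter and after its last one contribute factors between $1$ and $2|S|+2$. The same bounds hold if $V$ has no reset letter. So $\pi\mu[V]\asymp\theta^{-|V|}\prod T(eWe')$, where the product is over the segments contained in $V$.

Define $\phi=\log T(eWe')/|We'|$ at the points whose coordinate $0$ lies in the part $We'$ of a segment, and $\phi=0$ at all other points. Since $\log T$ is bounded, $\phi$ is continuous. Its Birkhoff sum along $V$ differs from $\sum\log T(eWe')$ by a bounded amount. Thus $\pi\mu$ is Gibbs for $\phi$.

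\smallskip\noindent\emph{Step 2. Suppose that $\mu$ is Gibbs for a potential $\phi$ with summable variations, and that $\nu=\pi\mu$ satisfies \ref{G1}.}

We must find an instance of value less than $1$. Consider the subgraph with vertex set $S$ and without reset letters. For a bi-infinite path $x$ in it, let $x^z$ be the path at $z$ with the same labels, and put $\varphi(x)=\phi(x)-\phi(x^z)$. This function has summable variations. For a finite path $x$ in the subgraph, let $\Sigma(x)$ be the Birkhoff sum of $\varphi$ along $x$, where $x$ is extended on both sides by loops labelled $0$.

Let $W$ be a word without reset letters. By the Gibbs property of $\mu$ and \ref{G1},
\begin{equation}\label{ratio}
\sum_xe^{\Sigma(x)}\asymp\frac{\nu[\alpha W\alpha]}{\nu[\beta W\alpha]}\asymp1
\end{equation}
uniformly in $W$. The sum is over the paths of the subgraph from $s_0$ labelled $W$. If $W$ contains no letter $t_s$, we may replace the last $\alpha$ by $\gamma$. So in that case \eqref{ratio} also holds for the sum over the paths that end in $S\setminus F$.

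Let $\rho_s$ be the loop labelled $0$ at $s$. Taking $W=t_s0^N$ in \eqref{ratio} shows that $\varphi(\rho_s^\infty)=0$. So for each edge $f:s\to s'$ of the subgraph whose label is not $0$, the series in
\[
a(f)=\exp\sum_{i\in\Z}\varphi\big(\sigma^i(\rho_s^\infty f\rho_{s'}^\infty)\big)
\]
converges absolutely. Let $f_1\dots f_m$ be a path of such edges, and let $x_N$ be obtained from it by inserting $N$ loops labelled $0$ at each vertex, including the two ends. Assign each position of $x_N$ to the nearest $f_i$ and compare it with the corresponding term of $\log a(f_i)$. With $n=\lfloor N/2\rfloor-1$, this gives
\[
\Big|\Sigma(x_N)-\sum_{i=1}^m\log a(f_i)\Big|=O\Big(mN\operatorname{var}_n\varphi+m\sum_{l\geq n}\operatorname{var}_l\varphi\Big).
\]
The right side tends to $0$ as $N\to\infty$, because the variations are decreasing and summable.

Now let $N\to\infty$ in \eqref{ratio}. We find that, uniformly over the nonempty words $U$ in the letters of $\cC$ and the $t_s$, the paths of the subgraph from $s_0$ labelled $U$ have total $a$-weight $\asymp1$. For words $U$ over $\cC$, the same holds for the paths that end in $S\setminus F$.

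Let $l(s)$ be the $a$-weight of the edge $s_0\to s$ labelled $t_s$. Let $r(s)$ be that of the edge $s\to s_0$ labelled $t_{s_0}$. Taking $U=(t_st_{s_0})^m$ and $U=(t_s\,b\,t_{s_0})^m$, and letting $m\to\infty$, we obtain
\[
l(s)r(s)=1,\qquad l(s)\sum_{s'}a(s,b,s')\,r(s')=1,
\]
where the sum is over the transitions $(s,b,s')$. Hence $P_b(s,s')=a(s,b,s')r(s')/r(s)$ defines an instance. In this instance, the probability that a word leads from $s_0$ to $S\setminus F$ is comparable to the total $a$-weight of the corresponding paths. It is therefore bounded away from $0$, and the value is less than $1$.
\end{proof}

\begin{rem}
We do not know whether Theorem \ref{main2} remains true when the potential on the domain is only assumed to be in the Bowen class. Nor do we know whether one can decide the existence of a H\"older Gibbs measure whose image is Gibbs for a H\"older potential.
\end{rem}

\section{Other applications}\label{other}

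\subsection{The order of a Markov lift}

In this subsection we consider one-block factor maps from mixing shifts of finite type onto $\{0,1\}^{\Z}$, given by labelled graphs.

\begin{coro}
The set of Markovian maps is recursively enumerable, and it is many-one equivalent to the halting problem. There is no computable function $\Phi$ such that every Markovian map given by a graph with $n$ edges sends some Markov measure of order at most $\Phi(n)$ to the uniform Bernoulli measure.
\end{coro}

\begin{proof}
Fix $k$, and let $d$ be the number of paths of length $k$. For a $k$-step Markov measure $\mu$, the function $w\mapsto\pi\mu[w]-2^{-|w|}$ has the form $LB_{w_1}\cdots B_{w_{|w|}}R$, with matrices of size $d+1$. The spans of the vectors $LB_{w_1}\cdots B_{w_m}$, $m\leq i$, form an increasing chain in $i$ that is constant from its first repetition on. So the function vanishes identically if it vanishes for $|w|\le d$. The existence of a $k$-step lift of the Bernoulli measure is therefore a first-order sentence over the reals, and it is decidable by Tarski's theorem \cite{Ta}.

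Searching over $k$ shows that the set of Markovian maps is recursively enumerable. Theorem \ref{main} reduces the halting problem to it. A computable bound $\Phi$ would make the search finite, and so would decide the halting problem.
\end{proof}

\subsection{Compensation functions}

Let $\pi:X\to Y$ be a factor map. A continuous function $f$ on $X$ is a \emph{compensation function} if the pressure of $f+\phi\circ\pi$ equals the pressure of $\phi$ for every continuous function $\phi$ on $Y$. For irreducible shifts of finite type, $\pi$ is Markovian if and only if it has a locally constant compensation function (see \cite{BT, Wa, BP}). Theorem \ref{main} therefore has the following consequence.

\begin{coro}
It is undecidable whether a one-block factor map from a mixing shift of finite type onto $\{0,1\}^{\Z}$ has a locally constant compensation function.
\end{coro}

\end{document}
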